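# An exact criterion for transient uncoupling induced synchronization at large coupling strength

Claude

*Autonomous unpublished manuscript*

Transient uncoupling is observed to synchronize chaotic oscillators at coupling strengths far beyond those that continuous coupling tolerates. We determine exactly when this is possible. Consider any smooth oscillator, in any dimension, coupled through one variable to an aperiodic ergodic drive. We prove that one fixed coupling region can give a negative transverse Lyapunov exponent at all sufficiently large strengths if and only if some nonnegative time-dependent gain gives a negative exponent. The best exponents attainable in the two ways are equal. In particular, a single synchronizing value of the continuous coupling guarantees that transient uncoupling can remove the upper threshold. The region can occupy an arbitrarily small fraction of the attractor. The proof rests on an exact relation between finite coupling and randomly timed resets. We also show that the local eigenvalue criterion proposed earlier for choosing the region is satisfied by every region at large coupling, including regions that fail.

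**Coupling two chaotic systems too strongly can destroy their synchrony, and switching the coupling off in part of the phase space can restore it. It has been unclear whether this cure is a lucky feature of a few models. We show that it is general for coupling through one variable. Whatever exponential rate of synchronization can be reached by modulating the coupling strength can be approached by a simple switch attached to one fixed region, and the switch keeps working however strong the coupling becomes.**

## I. INTRODUCTION

The synchronization of chaotic systems [1] is often stable only in a bounded window of coupling strengths [2]. Interrupting the coupling can help. Examples are occasional and sporadic driving [3,4], on-off coupling [5], and the transient uncoupling of Schröder *et al.* [6], in which the coupling acts only inside a region of the response's phase space. In simulations, a well-chosen region removes the upper threshold altogether, both for pairs of oscillators [6] and for networks [7].

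Explanations have been partial. Following Tandon *et al.* [8], Ghosh, Godara and Chakraborty [9] proposed choosing the region from the extreme eigenvalues of the local Jacobian, and supported the proposal with a modified dynamic coupling scheme. Ghosh and Chakraborty [10] then found numerically that such indicators fail for the Lorenz and Chen systems, and suggested that a unified explanation might not exist. Recently, Jeter *et al.* [11] analysed periodic switching of saddle-focus oscillators by approximating the variational equation with a planar system with constant coefficients.

*The question settled here is: for which systems does one region, chosen once, synchronize at every sufficiently large coupling strength, and at what rate?* Our answer, Theorem 1, uses no approximation of the variational equation and no hyperbolicity.

Several ingredients have precedents. Resetting a response variable is the idea of Refs. [3,4]. Lowering a Lyapunov exponent by sending an expanding direction into a contracting one is Mañé's method, developed by Bochi and Viana [12] and applied to minimal growth rates by Bochi and Morris [13]. Convex combinations do not lower minimal growth rates when a cone is preserved [14]. The linearity of minors along rank-one directions is familiar from Refs. [15,16]. The new step is Proposition 2, which shows that resets lose nothing against arbitrary gains.

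## II. SCRUTINY OF THE STRONG COUPLING REGIME

We study, in $\mathbb R^d$,

$$\dot{\mathbf x}_1=\mathbf F(\mathbf x_1),\qquad \dot{\mathbf x}_2=\mathbf F(\mathbf x_2)+\alpha\chi_{\mathbb A}(\mathbf x_2)\,C(\mathbf x_1-\mathbf x_2),\tag{1}$$

where $\chi_{\mathbb A}$ is the indicator of the coupling region $\mathbb A$. We make two assumptions.

1. $\mathbf F$ is $C^1$, with flow $\varphi_t$ and Jacobian $J$. The drive has an ergodic invariant probability measure $\mu$ with compact support $X$, and $\mu$ is not carried by an equilibrium or a periodic orbit.
2. $C$ has rank one and positive trace. After a linear change of coordinates and a rescaling of $\alpha$, we may take $C=\mathrm{diag}(1,0,\dots,0)$.

Put $P=I-C$ and $K=1+\max_X\|J\|$. A drive orbit is *typical* if it is bounded and its time averages of continuous functions equal their $\mu$-averages. Almost every orbit is typical. For a physical measure, so is a positive volume of initial conditions.

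A *gain* is a locally integrable function $k(t)\ge0$. Let $\Phi_k(\mathbf x,T)$ be the propagator over $[0,T]$ of

$$\dot{\mathbf e}=[J(\varphi_t\mathbf x)-k(t)C]\,\mathbf e.\tag{2}$$

For $\mathbf x\in X$, $\|\Phi_k\|\le e^{KT}$, and this remains true for complex $k$ with nonnegative real part. Transient uncoupling corresponds to $k(t)=\alpha\chi_{\mathbb A}(\varphi_t\mathbf x)$. We write $\lambda^\perp_{\max}(\alpha,\mathbb A)=\limsup_{T\to\infty} T^{-1}\ln\|\Phi_k\|$ for its exponent.

Our example is the $x$-coupled Rössler oscillator, $\mathbf F=(-y-z,\ x+ay,\ b+z(x-c))$, with $a=b=0.2$, $c=5.7$ and $X\subset\{z>0\}$. In the variables $\xi=\delta x$, $\eta=\delta y$, $\zeta=\delta z/z$, Eq. (2) reads

$$\dot\xi=-k\xi-\eta-z\zeta,\qquad\dot\eta=\xi+a\eta,\qquad\dot\zeta=\xi-(b/z)\zeta.\tag{3}$$

Let $\Lambda_{\max}$ and $\Lambda_{\min}$ be the largest and smallest real parts of the eigenvalues of $J-\alpha C$. The criterion of Ref. [9] admits a point to the coupling region if $\Lambda_{\max}<0$ or $|\Lambda_{\max}|<|\Lambda_{\min}|$.

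**Proposition 1.** *For $\alpha>2K$, every point of $X$ meets this criterion. Yet continuously coupled Rössler oscillators have $\lambda_{\max}^\perp\ge3a/4>0$ whenever $\alpha\ge4(1+\max_Xz)/a$.*

*Proof.* Since $C$ is symmetric, the eigenvalues of $J-\alpha C$ lie in the discs of radius $K$ about $0$ and $-\alpha$. These discs are disjoint, so by continuity each contains an eigenvalue. Thus $|\Lambda_{\max}|\le K<\alpha-K\le|\Lambda_{\min}|$.

For Eq. (3), consider the cone $\eta>0$, $|\xi|\le a\eta/4$, $|\zeta|\le\eta$, in which $\dot\eta\ge3a\eta/4$. On the face $|\zeta|=\eta$, we have $d|\zeta|/dt\le a\eta/4<\dot\eta$. On the face $|\xi|=a\eta/4$, we have $d|\xi|/dt\le(1+z-\alpha a/4)\eta\le0$. The cone is therefore invariant, and the bound follows. ∎

At large coupling, then, the criterion cannot tell good regions from bad ones. The modified dynamic coupling of Ref. [9], which acts only where the criterion fails, never switches on along the synchronized orbit.

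The correct quantity is nonlocal. We use Kingman's theorem [17] in the following form: if a measurable $g$ satisfies $g(\mathbf x,T+T')\le g(\mathbf x,T)+g(\varphi_T\mathbf x,T')$ and $g\le\text{const}\cdot T$, then $g/T$ converges almost everywhere to a constant in $[-\infty,\infty)$. Gains can be concatenated, and an infimum of continuous functions is measurable, so the theorem defines

$$\lambda_{\rm opt}=\lim_{T\to\infty}\frac1T\inf_{k\ge0}\ln\|\Phi_k(\mathbf x,T)\|.\tag{4}$$

No nonnegative gain does better than $\lambda_{\rm opt}$, even one designed with knowledge of the entire drive orbit.

**Theorem 1.** *Let $\ell>\lambda_{\rm opt}$ and $f>0$. There are a compact region $\mathbb A$, made of finitely many flow boxes, with $\mu(\mathbb A)<f$ and $\mu(\partial\mathbb A)=0$, and a number $\alpha_*$, such that the following hold along every typical drive orbit.*

*(i) $\lambda^\perp_{\max}(\alpha,\mathbb A)\le\ell$ for every complex $\alpha$ with $\mathrm{Re}\,\alpha\ge\alpha_*$.*

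*(ii) If $\ell<0$ and $\alpha\ge\alpha_*$ is real, every response in Eq. (1) that starts close enough to the drive satisfies $\|\mathbf x_1-\mathbf x_2\|=O(e^{\ell t})$.*

*Consequently,*

$$\inf_{\mathbb A}\ \limsup_{\alpha\to\infty}\lambda^\perp_{\max}(\alpha,\mathbb A)=\lambda_{\rm opt},\tag{5}$$

*and a region with a negative exponent for all large $\alpha$ exists if and only if $\lambda_{\rm opt}<0$.*

On $\partial\mathbb A$, solutions are understood in Filippov's sense, so $\chi_{\mathbb A}$ may take any value in $[0,1]$ there.

## III. RESET COUPLING SCHEME

One could imitate a successful strength $\alpha_0$ by fast switching with duty ratio $\alpha_0/\alpha$, but the region would then depend on $\alpha$. In a fixed region, a short visit of duration $w$ acts approximately as $e^{-\alpha wC}=P+e^{-\alpha w}C$. For large $\alpha$ this is the *reset* $P$, which erases the coupled component of the error. We therefore study resets first.

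Let $\Phi(t,s)$ be the uncoupled propagator along the orbit of $\mathbf x$. Let $\mathcal R(\mathbf x,T)$ be the set of *reset products*

$$\Pi=P\,\Phi(T,t_n)\,P\cdots P\,\Phi(t_1,0)\,P,\qquad n\ge0,\quad0\le t_1\le\dots\le t_n\le T.\tag{6}$$

They are singular and have norm at most $e^{KT}$. Since $P^2=P$, reset products on consecutive intervals multiply to a reset product. We write $\wedge^jB$ for the matrix of $j\times j$ minors of $B$.

**Lemma 1.** *The set $\mathcal R(\mathbf x,T)$ is connected. If the reset times form a Poisson process of rate $k(t)$, then for every $j$,*

$$\mathbb E[\wedge^j\Pi]=\wedge^j\big(P\,\Phi_k(\mathbf x,T)\,P\big).\tag{7}$$

*Proof.* Scaling all reset times continuously to zero joins any $\Pi$ to $P\Phi(T,0)P$.

Let $A^{[j]}$ be the derivative of $\wedge^je^{tA}$ at $t=0$. The matrix $C^{[j]}$ projects onto the basis $j$-vectors that contain the first coordinate, and $\wedge^jP$ projects onto the others. Hence $C^{[j]}=I-\wedge^jP$, and $W=\wedge^j\Phi_k$ obeys

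$$\dot W=(J^{[j]}-k)W+k\,(\wedge^jP)\,W.$$

Expanding in the last term gives

$$W(T)=e^{-\int_0^Tk}\sum_{n\ge0}\ \int_{0<t_1<\dots<t_n<T}\wedge^j\big[\Phi(T,t_n)P\cdots P\Phi(t_1,0)\big]\prod_{i=1}^nk(t_i)\,dt_i .$$

This is the Poisson expectation. Multiplying by $\wedge^jP$ on both sides gives Eq. (7). ∎

Equation (7) alone is insufficient, because a small average can come from cancellation among large products. Connectedness deals with this: a minor that changes sign must vanish somewhere, and we shall see that a zero is even more useful than a small average.

## IV. RESETS ARE AS EFFECTIVE AS ANY GAIN

**Proposition 2.** *For every $\ell>\lambda_{\rm opt}$, the set*

$$X_T=\{\mathbf x\in X:\ \|\Pi\|<e^{\ell T}\text{ for some }\Pi\in\mathcal R(\mathbf x,T)\}$$

*satisfies $\mu(X_T)\to1$ as $T\to\infty$.*

We need a standard inequality, in a form that does not require the $w_i$ to be ordered.

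**Lemma 2.** *If $v_1\ge\dots\ge v_d\ge0$, $w_i\ge0$, and $v_1\cdots v_j\le w_1\cdots w_j$ for every $j$, then $\sum v_i\le\sum w_i$.*

*Proof.* Discard the indices with $v_i=0$. For the others, $w_i-v_i\ge v_i\ln(w_i/v_i)$. Summation by parts turns the sum of the right sides into $\sum_j(v_j-v_{j+1})\ln(w_1\cdots w_j/v_1\cdots v_j)\ge0$, with $v_{d+1}=0$. ∎

*Proof of Proposition 2.* Replace $J$ by $J-KI$ in Eq. (2). This shifts all exponents equally and makes every propagator and reset product a contraction. Fix $\ell_0\in(\lambda_{\rm opt},\ell)$, choose $\beta>0$ with $d\,e^{\beta\ell_0}<e^{\beta\ell}$, and put $\rho=e^{\beta\ell_0}$.

For a matrix $B$ with singular values $s_1\ge\dots\ge s_d$, define

$$u_i(B;T)=s_i(B)^{\beta/T},\qquad Z(\mathbf x,T)=\inf_{\Pi\in\mathcal R(\mathbf x,T)}\sum_iu_i(\Pi;T).$$

The product $s_1\cdots s_j=\|\wedge^jB\|$ is submultiplicative. For $T=\sum_r T_r$, Lemma 2 and the weighted arithmetic–geometric mean inequality therefore give

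$$\sum_iu_i\Big(\prod_rB_r;T\Big)\le\sum_i\prod_ru_i(B_r;T_r)^{T_r/T}\le\sum_r\frac{T_r}T\sum_iu_i(B_r;T_r).\tag{8}$$

So $TZ$ is subadditive, and $Z$ converges almost everywhere to a constant $Z_*$. It suffices to prove

$$Z_*\le d\rho,\tag{9}$$

because $Z(\mathbf x,T)<e^{\beta\ell}$ implies $\mathbf x\in X_T$.

**Step 1: three nearly optimal pieces.** Fix $\gamma\in(0,1/2)$. Cut $[0,T]$ into consecutive pieces of lengths $(1-\gamma)T/2$, $\gamma T$ and $(1-\gamma)T/2$. By convergence in measure and the invariance of $\mu$, there is a sequence of pairs $(\mathbf x,T)$, with $T\to\infty$, along which:

- the values of $Z$ on the three pieces and on the whole interval all tend to $Z_*$;
- the middle piece admits a gain $k$ with $\|\Phi_k\|\le e^{\ell_0\gamma T}$.

We pass to subsequences freely. Choose reset products $B_-,B_0,B_+$ on the three pieces that attain the infima up to $o(1)$. Their vectors $(u_i)$ converge, each to a vector with sum $Z_*$.

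Apply Eq. (8) to $B_+B_0B_-$. The left side has lower limit at least $Z_*$, while the right side tends to $Z_*$. Equality in the mean inequality forces the three limit vectors to coincide. Call the common limit $(u_i)$. Then $\sum u_i=Z_*$, and $u_d=0$ because reset products are singular.

**Step 2: replacing the middle piece.** Take singular value decompositions $B_\pm=U_\pm S_\pm V_\pm^{tr}$. For a reset product $Y$ on the middle piece, let $D_j(Y)$ be the leading principal $j\times j$ minor of $V_+^{tr}YU_-$. Given a choice of $Y$ for each term of the sequence, let $v_i=\lim u_i(B_+YB_-;T)$. Then $\sum v_i\ge Z_*$.

Write $p_j=u_1\cdots u_j$. Since $\|Y\|\le1$, we always have $v_1\cdots v_j\le p_j^{1-\gamma}$. If $j<d$ and $u_j>0$, we also have

$$v_1\cdots v_j\le p_j^{1-\gamma}\max\Big\{\limsup|D_j(Y)|^{\beta/T},\ (u_{j+1}/u_j)^{(1-\gamma)/2}\Big\}.\tag{10}$$

To see this, consider the entries of $\wedge^j(S_+V_+^{tr}YU_-S_-)$. Each is a minor of $V_+^{tr}YU_-$, of modulus at most one, multiplied by $j$ singular values of $B_+$ and $j$ singular values of $B_-$. The leading entry gives the first term in Eq. (10). In every other entry, at least one of the two products of singular values is at most $s_1\cdots s_{j-1}s_{j+1}$, which gives the second term. The norm is at most $\binom dj$ times the largest entry, and this constant disappears under the power $\beta/T$.

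Call positive numbers $\theta_0=1,\theta_1,\dots,\theta_d$ *admissible* if $v_1\cdots v_j\le p_j^{1-\gamma}\theta_j$ for all $j$. The value $\theta_j=1$ is always allowed. For admissible numbers, Lemma 2 gives

$$Z_*\le\sum_iu_i^{1-\gamma}\,\theta_i/\theta_{i-1}.\tag{11}$$

Let $\mathcal N$ be the set of $j<d$ for which $D_j$ has no zero among the middle reset products. We may assume that $\mathcal N$ is constant along the sequence.

Both $\mathcal N$ and $(u_i)$ depend on $\gamma$. Let $\gamma\to0$ along a sequence on which $\mathcal N$ is constant and $u_i\to\bar u_i$. Define the set of gaps

$$\mathcal G=\{j<d:\ \bar u_j>\bar u_{j+1}\}.$$

**Step 3: at a gap, the minor cannot vanish.** Suppose $j\in\mathcal G\setminus\mathcal N$, and choose $Y$ with $D_j(Y)=0$. Fix $\theta$ with $(\bar u_{j+1}/\bar u_j)^{1/2}<\theta<1$. By Eq. (10), the choice $\theta_j=\theta$, with all other $\theta_i=1$, is admissible for small $\gamma$. Letting $\gamma\to0$ in Eq. (11) gives

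$$Z_*\le Z_*-(1-\theta)(\bar u_j-\bar u_{j+1}/\theta)<Z_*.$$

This contradiction shows that $\mathcal G\subset\mathcal N$.

**Step 4: averaging the minors that keep their sign.** For $j\in\mathcal N$, connectedness implies that $D_j$ has constant sign. Draw $Y$ from the Poisson process whose rate is the gain $k$ of Step 1. Since $D_j(Y)$ is linear in $\wedge^jY$, Eq. (7) gives

$$\mathbb E|D_j(Y)|=|\mathbb E\,D_j(Y)|\le\|\Phi_k\|^j\le e^{j\ell_0\gamma T}.$$

Thus $\sum_{j\in\mathcal N}e^{-j\ell_0\gamma T}|D_j(Y)|$ has expectation at most $d$. Hence a single $Y$ satisfies $|D_j(Y)|\le d\,e^{j\ell_0\gamma T}$ for all $j\in\mathcal N$ at once.

For this $Y$ and $j\in\mathcal G$, the first term in Eq. (10) is at most $\rho^{j\gamma}$. This tends to one as $\gamma\to0$, whereas the second term stays bounded away from one. So for small $\gamma$, the numbers $\theta_j=\rho^{\gamma m_j}$ are admissible, where $m_j=j$ for $j\in\mathcal G$ and $m_j=0$ otherwise.

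Insert them in Eq. (11), subtract $Z_*=\sum u_i$, divide by $\gamma$, and let $\gamma\to0$. For fixed $r>0$, the quotient $(u^{1-\gamma}r^\gamma-u)/\gamma$ converges to $u\ln(r/u)$ uniformly for $u\in[0,1]$, with $0\ln0=0$. We obtain

$$0\le\sum_i\bar u_i\big[(m_i-m_{i-1})\ln\rho-\ln\bar u_i\big].$$

Because $\bar u_d=0$ and $\bar u_j=\bar u_{j+1}$ outside $\mathcal G$, summation by parts gives

$$\sum_i\bar u_i(m_i-m_{i-1})=\sum_{j<d}j(\bar u_j-\bar u_{j+1})=\sum_i\bar u_i.$$

Therefore

$$0\le\sum_i\bar u_i\ln(\rho/\bar u_i)\le\sum_i(\rho-\bar u_i)=d\rho-Z_*,$$

which is Eq. (9). ∎

## V. FROM RESETS TO A FIXED COUPLING REGION

We now prove Theorem 1, using a tower construction of the Kakutani–Rokhlin kind. Choose $\ell'$ with $\lambda_{\rm opt}<\ell'<\min(\ell,K)$, and $\epsilon>0$ with $\ell'+3\epsilon(K-\ell')<\ell$. By Proposition 2, applied with $\ell'$, fix $T$ such that $\mu(X_T)>1-\epsilon$.

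A *plan* is a finite set of times $0<t_1<\dots<t_n<T$. It is *good* at $\mathbf x$ if

$$\|\Phi(T,t_n)P\cdots P\Phi(t_1,0)\|<e^{\ell'T}.$$

Goodness is an open condition on $\mathbf x$ and on the times. Moving the resets in Eq. (6) slightly shows that every point of $X_T$ has a good plan.

### A. Covering the attractor by blocks

By assumption 1, $X$ contains a nonperiodic point. Through it take an open disc $\Sigma$ transverse to the flow, so small that all return times $\tau(\mathbf y)$ to $\Sigma$ are at least $L$, where $(T+1)/L<\epsilon$.

By ergodicity, almost every orbit crosses $\Sigma$ repeatedly. In the coordinates $\varphi_t\mathbf y$, with $\mathbf y\in\Sigma$ and $0\le t<\tau(\mathbf y)$, the measure $\mu$ has the form $d\nu(\mathbf y)\,dt$, where $\nu$ is invariant under the return map [18]. In particular, $\nu(\Sigma)\le1/L$.

Along each excursion, select disjoint closed time intervals of length $T$ inside $(0,\tau(\mathbf y))$. Start each at a point of $X_T$, almost as early as possible. The time left uncovered is at most the time spent outside $X_T$, plus $T+1$. The selected intervals therefore cover measure greater than $1-2\epsilon$.

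By openness, the starting times and their good plans can be taken rational. There are then countably many possible lists of these data, and the set of $\mathbf y$ for which a given list works is Borel. Assign to each $\mathbf y$ the first list that works. By inner regularity, finitely many disjoint compact sets $Q_r\subset\Sigma\cap X$, each carrying a single list, still account for measure greater than $1-3\epsilon$.

The map $(\mathbf y,t)\mapsto\varphi_t\mathbf y$ is a local diffeomorphism. It is injective on the compact set formed by the $Q_r$ and their selected intervals, hence also on a neighbourhood of that set. Enlarge the $Q_r$ slightly to disjoint sets $Q'_r$, each a finite union of closed balls of $\Sigma$ with $\nu$-null boundaries. If the enlargement is small, injectivity, goodness and the bound $\|J\|\le K$ persist.

We obtain finitely many disjoint compact *blocks* $\varphi_{[s,s+T]}(Q'_r)$, each with one plan that is good on its whole base. Their union $\mathbb B$ has $\mu(\mathbb B)>1-3\epsilon$.

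### B. The region and its exponent

Let $\mathbb A$ be the union, over all blocks and all times $t_i$ in their plans, of the slices

$$\varphi_{[s+t_i,\;s+t_i+w]}(Q'_r).$$

For small $w$, the slices are disjoint, lie in their blocks, and have total measure less than $f$. The boundaries of $\mathbb A$ and $\mathbb B$ consist of transverse caps and of walls lying over $\nu$-null sets, so they are $\mu$-null.

For $\mathrm{Re}\,\alpha\ge0$ we have $\|e^{-\alpha tC}\|\le1$. Duhamel's formula then shows that the propagator across a slice differs from $P$ by at most

$$(e^{Kw}-1)+e^{-w\,\mathrm{Re}\,\alpha}.\tag{12}$$

The uncoupled factors between slices differ from those of the plan by $O(w)$. There are finitely many blocks, and their bases are compact. We can thus fix $w$, and then $\alpha_*$, so that *every crossing of a block has a propagator of norm at most $e^{\ell'T}$ whenever $\mathrm{Re}\,\alpha\ge\alpha_*$.*

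A typical orbit spends the fraction $\mu(\mathbb B)$ of its time crossing blocks. Outside them, the error grows at a rate at most $\|J\|$. Hence

$$\lambda^\perp_{\max}\le\ell'\mu(\mathbb B)+K[1-\mu(\mathbb B)]<\ell.\tag{13}$$

This proves (i). Since Eq. (4) gives $\lambda^\perp_{\max}(\alpha,\mathbb A)\ge\lambda_{\rm opt}$ almost everywhere, for every region and every $\alpha\ge0$, Eq. (5) and the final assertion of the theorem follow.

### C. The nonlinear system

The exact error $\mathbf e=\mathbf x_1-\mathbf x_2$ obeys a linear equation whose matrix is the mean of $J$ over the segment from $\mathbf x_2$ to $\mathbf x_1$, minus $\alpha\chi_{\mathbb A}(\mathbf x_2)C$. While $\|\mathbf e\|\le\delta$, this matrix differs from that of Eq. (2) by at most

$$h(t)=\omega(\delta)+\alpha\,\mathbf 1\{\mathrm{dist}(\mathbf x_1(t),\partial\mathbb A)\le\delta\}.$$

Here $\omega$ is a modulus of continuity of $J$ near the drive orbit, and we take $\omega(\delta)\le1$. Because $\mu(\partial\mathbb A)=0$, the upper time average of $h$ tends to zero with $\delta$.

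By Duhamel's formula, a block crossing now multiplies $\|\mathbf e\|$ by at most

$$e^{\ell'T}+e^{(K+1)T}\!\int h\,dt\ \le\ \exp\Big(\ell'T+M\!\int h\,dt\Big),\qquad M=e^{(K+1-\ell')T}.$$

Outside the blocks, the growth rate is at most $\|J\|+h$. The inequality in Eq. (13) is strict, so for small $\delta$ there is a constant $M'\ge1$ such that $\|\mathbf e(t)\|\le M'e^{\ell t}\|\mathbf e(0)\|$ as long as $\|\mathbf e\|\le\delta$. If $\ell<0$ and $\|\mathbf e(0)\|<\delta/M'$, this holds for all time. This proves (ii) and completes the proof of Theorem 1. ∎

## VI. COMPARING TRANSIENT UNCOUPLING WITH OTHER SCHEMES

Continuous coupling and periodic or stochastic on-off coupling all act through a nonnegative gain. *If any of them synchronizes typical orbits at some strength, a fixed region synchronizes at all large strengths, with an exponent as good up to an arbitrarily small loss.* Thus the success of transient uncoupling is guaranteed by the existence of the ordinary synchronization window.

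The theorem also applies to networks. Let each node gate its incoming links by its own state, with overall strength $\sigma$. The transverse modes obey Eq. (2) with $\alpha=\sigma\Gamma$, where $\Gamma$ runs over the nonzero Laplacian eigenvalues [2,7]. If $\lambda_{\rm opt}<0$, the master stability function is negative on a whole half-plane. Every directed network with a spanning tree then meets the master stability condition once $\sigma\min\mathrm{Re}\,\Gamma\ge\alpha_*$, with the same region for all networks.

For the Rössler oscillator, the numerically known window $0.2\lesssim\alpha\lesssim4.3$ [9] supplies the hypothesis $\lambda_{\rm opt}<0$. The hypothesis can also be derived from two coarse features of the familiar attractor, which we take as assumptions.

**Proposition 3.** *Suppose that the mean of $x$ satisfies $\langle x\rangle<c-a$, and that $z<0.1$ on some orbit segment of duration $2$ in $X$. Then*

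$$\lambda_{\rm opt}\le\tfrac12(a+\langle x\rangle-c)<0.$$

*Proof.* On such a segment, solve Eq. (3) with $k=0$ from $(0,1,0)$, and let $m=\max|\xi|$. Since $b/z>2$, we have $|\zeta|\le m/2$, and so $|z\zeta|\le m/20$.

Without the term $z\zeta$, the $(\xi,\eta)$ propagator has norm at most $e^{0.4}<1.5$. That term therefore changes $(\xi,\eta)$ by at most $0.15m$. It follows that $m\le1.5+0.15m$, so the change is less than $0.27$. The unperturbed solution is

$$\eta(t)=e^{0.1t}\big[\cos\Omega t+(0.1/\Omega)\sin\Omega t\big],\qquad\Omega=\sqrt{0.99},$$

which is below $-0.38$ at $t=2$. Hence the $\eta\eta$ entry of the true uncoupled propagator vanishes at some time in $(0,2)$.

For a constant gain $k$, on a fixed time interval, $|\xi(t)|\le e^{-kt}|\xi(0)|+O(1/k)$. As $k\to\infty$, the propagator therefore tends to $\mathrm{diag}(0,e^{at},e^{-\int b/z})$. Averaging $d\ln z/dt$ gives $\langle b/z\rangle=c-\langle x\rangle$.

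The starting points of the segments above form a nonempty open subset of $X$, so almost every orbit meets one at a time $T/2+o(T)$. Uncouple there until the $\eta\eta$ entry vanishes, and let $k\to\infty$ on the rest of $[0,T]$. Every nonzero entry of the resulting product contains the contracting factor from at least one of the two halves. Its norm is thus at most $\exp[(a+\langle x\rangle-c)T/2+o(T)]$. ∎

This displays the mechanism without a planar approximation. Strong coupling pins $\xi$ to zero and leaves $\eta$ growing at the rate $a$. Uncoupling lets that growing error turn into components that the coupling erases or that decay by themselves.

## VII. CAVEATS IN USING A SINGLE REGION

Theorem 1 extends to $C=\mathrm{diag}(c_1,\dots,c_q,0,\dots,0)$, with all $c_i>0$, provided each coupled variable has its own region. Take the infimum in Eq. (4) over $q$ independent gains. Allow resets of each variable separately, and let $P$ at the two ends of Eq. (6) reset all $q$ of them. Lemma 1 holds with $q$ independent Poisson processes, and Sec. IV is unchanged. In Sec. V, each slice is assigned to the variable it resets.

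With one region shared by several variables, the theorem can fail. Take

$$J=\begin{pmatrix}0&0&1\\0&0&1\\-5&5&1\end{pmatrix},\qquad C=\mathrm{diag}(1,2,0).$$

At $\alpha=2$, the characteristic polynomial of $J-\alpha C$ is $s^3+5s^2+2s+2$, which is stable. Now let the coupling be on during intervals of length at least $w$, as it is for the regions of Sec. V. Starting from $(0,0,1)$, the third component obeys

$$\dot\eta(t)=\eta(t)-5\int_0^t\big(e^{-\alpha m}-e^{-2\alpha m}\big)\eta(s)\,ds,$$

where $m$ is the coupled time within $[s,t]$.

As long as $0<\eta(s)\le2e^{-(t-s)/2}\eta(t)$ for all $s\le t$, we have $\dot\eta/\eta\ge1-R(t)$, with $R\le5$. Moreover, $R\le10/\alpha+20e^{-\alpha\delta}$ except during the first $\delta=\min(w,1)/20$ time units of each coupled interval. For large $\alpha$ this gives $\int_s^tR\le\frac12+\frac12(t-s)$. Since $e^{1/2}<2$, the assumed bound never fails, and the exponent is at least $1/2$. Appending this linear system, at rest, to a chaotic oscillator that is strongly coupled in all its variables gives a counterexample satisfying assumption 1.

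There are three further limitations. The proof gives no explicit $\alpha_*$ and says nothing about smaller strengths. The region is a union of thin slices, and we do not prove that the particular slab used in Refs. [6,9] works. Finally, the conclusion is local and concerns typical orbits, so it does not exclude bubbling under noise.

## VIII. SUMMARY AND CONCLUSIONS

For coupling through one variable, transient uncoupling with a fixed region can synchronize at all large strengths exactly when $\lambda_{\rm opt}<0$. Its best exponent is then $\lambda_{\rm opt}$, the best that any nonnegative gain can achieve, and the coupling need be active for only an arbitrarily small fraction of the time.

This replaces the local eigenvalue prescription, which is vacuous at large coupling, by a necessary and sufficient condition. The reason behind it is that strong coupling in a thin region acts as a reset, and finite coupling is, minor by minor, an average of resets. Minors that keep their sign can be made as small as their averages. Minors that change sign can be made to vanish, which exchanges growing and decaying directions.
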